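\documentclass{article}
\usepackage{latexsym,amssymb,amsthm,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def \Z{{\mathbb Z}}
\def \H{{\mathbb H}}
\def \R{{\mathbb R}}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}

\title{Rank and index of reflection subgroups\\ of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an infinite indecomposable Coxeter group of rank $n$, and let $H\subset G$ be a finite index reflection subgroup of rank $r$. Felikson and Tumarkin proved that $r\ge n$. We show that if $G$ is not affine, then $[G:H]\le C_n r^{\lfloor n/3\rfloor}$, where $C_n$ depends on $n$ only, and that this exponent is optimal for every $n$. For each such $G$ we also find the exact order of growth of the maximal volume of a compact polytope with at most $r$ facets in the Davis complex. It is $r^{d(G)}$, where $d(G)$ is a fractional covering number of the Coxeter diagram.
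\end{abstract}

\section{Introduction}

In~\cite{FT}, A.~Felikson and P.~Tumarkin considered an infinite indecomposable Coxeter system $(G,S)$ of rank $n$ and its Davis complex $\Sigma$. They proved that a compact polytope in $\Sigma$ has at least $n$ facets, and deduced that a finite index reflection subgroup of $G$ has rank at least $n$. For affine groups nothing more can be said, since a dilated alcove has $n$ facets and arbitrarily large volume. We show that for all other groups the number of facets grows with the volume, and we find the rate.

Call $G$ \emph{large} if it is infinite, indecomposable and not affine. For $J\subset S$, let $J^\perp$ be the set of elements of $S\setminus J$ commuting with all of $J$. A non-empty set $J$ is \emph{essential} if each of its connected components $J_1,\dots,J_k$ in the Coxeter diagram generates an infinite group. For such $J$ put
\begin{equation}\label{lp}
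d(J)=\min\Bigl\{\,\sum_{s\in S}y_s\ \Big|\ y_s\ge0,\ \ \sum_{s\notin J_i^\perp}y_s\ge1\ \text{ for } i=1,\dots,k\Bigr\},
\end{equation}
and let $d(G)$ be the maximum of $d(J)$ over all essential $J\subset S$. For a compact polytope $P\subset\Sigma$ we denote by $|P|$ the number of its facets, and by $\vol(P)$ the number of its chambers.

\begin{theorem}\label{facets}
Let $(G,S)$ be a large Coxeter system of rank $n$. There are constants $C,\varepsilon>0$, depending only on $(G,S)$, such that

$(1)$ $\vol(P)\le C\,|P|^{d(G)}$ for every compact polytope $P\subset\Sigma$;

$(2)$ for every $r\ge n$ there is a compact polytope $P\subset\Sigma$ with $|P|\le r$ and $\vol(P)\ge \varepsilon r^{d(G)}$.
\end{theorem}

There is also a bound which does not depend on the Coxeter relations.

\begin{theorem}\label{uniform}
For every $n\ge3$ there is a constant $C_n$ such that $\vol(P)\le C_n|P|^{\lfloor n/3\rfloor}$ for every compact polytope $P$ in the Davis complex of any large Coxeter system of rank $n$.
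\end{theorem}

Applying these to fundamental chambers of subgroups, we get the main result.

\begin{theorem}\label{gen}
Let $(G,S)$ be a large Coxeter system of rank $n$, and let $H\subset G$ be a finite index reflection subgroup of rank $r$. Then
$$
[G:H]\le C\,r^{d(G)}\qquad\text{and}\qquad [G:H]\le C_n\,r^{\lfloor n/3\rfloor},
$$
with $C$ and $C_n$ as above. The first exponent is optimal for every right-angled $G$, and the second one is optimal for every $n\ge3$.
\end{theorem}

Combined with the inequality $r\ge n$, this bounds $[G:H]$ by a function of the rank of $H$ alone. If $G$ is word hyperbolic, or is a reflection group in a hyperbolic space of any dimension, then $d(G)=1$, so the rank of $H$ is comparable to its index (Corollary~\ref{cor}). In general, $d(G)$ can be any rational number $\ge1$. We do not compute the constants. Nor do we find the best exponent for \emph{subgroups} of every individual group (see Remark~\ref{limits}).

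\medskip

Bounds on the index were known in special cases. The closest result we know is due to P.~Dani and I.~Levcovitz~\cite[Proposition~12.1]{DL}. For a class of two-dimensional right-angled groups, they bound the lengths of suitably chosen reflections generating a finite index subgroup in terms of $n$ and the number of these reflections. P.-E.~Caprace~\cite{C} proved that a Coxeter group has only finitely many conjugacy classes of $2$-spherical reflection subgroups without affine components. For right-angled polyhedra in $\H^3$, linear bounds follow from the volume estimates of C.~Atkinson~\cite{At}. For hyperbolic groups, N.~Lazarovich~\cite{L} proved that the topological complexity of a finite index subgroup is linear in the index.

\medskip

The idea of the proof is as follows. Fix a base chamber in $P$. Near any other chamber $w\in P$, the minimal galleries leading back to the base chamber split into commuting directions $J_1,\dots,J_k$. This provides $k$ coordinates which together determine $w$. Given $s\in S$, we find a gallery leaving $P$ through a facet which determines, up to bounded ambiguity, all the coordinates with $s\notin J_i^\perp$. An inequality of Loomis--Whitney type then gives the exponent~\eqref{lp}.

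Section~\ref{rays} contains lemmas on halfspaces and infinite reduced words. The upper bounds are proved in Section~\ref{upper}, and their optimality in Section~\ref{sharp}.

\section{Preliminaries}

\subsection{Coxeter systems}

We use~\cite{AB,Da} as general references. The set $S$ is finite, $n=\#S$, the order of $st$ is $m_{st}$, and $\ell$ is the length function. For $J\subset S$, $G_J$ is the standard subgroup generated by $J$. A \emph{neighbor} of $J$ is an element of $S\setminus(J\cup J^\perp)$. ``Almost all'' means all but finitely many.

The infinite dihedral group is affine, so large groups have rank at least $3$. By the classification of finite and affine groups, an indecomposable group is large if it has an infinite proper standard subgroup. It is also large if it has rank at least $3$ and $7\le m_{st}\le\infty$ for some $s,t$. Large groups contain non-abelian free subgroups~\cite{MV}, so they have exponential growth.

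\subsection{Roots and halfspaces}\label{roots}

Let $V$ be the space of the Tits representation, with basis $\{\alpha_s\}$ and form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi$ be the set of roots, and $r_\alpha$ the reflection in a root $\alpha$. Let $V_J$ be the span of the $\alpha_s$, $s\in J$. Then $\Phi_J=\Phi\cap V_J$ is the root system of $G_J$. The \emph{height} of a vector is the sum of its coordinates. A bounded subset of $V$ contains finitely many roots, and a non-zero coordinate of a positive root is at least $1$~\cite{Br}.

We identify chambers of $\Sigma$ with elements of $G$. A root $\alpha$ defines the halfspace $\alpha^+=\{g\mid g^{-1}\alpha>0\}$, with complement $\alpha^-=(-\alpha)^+$. The set
$$N(g)=\{\alpha>0\mid g\in\alpha^-\}$$
determines $g$. If $g=s_1\cdots s_l$ is reduced, it consists of the $l$ roots $s_1\cdots s_{j-1}\alpha_{s_j}$.

Write $\beta\prec\gamma$ if $\beta^+\subsetneq\gamma^+$. This order is $G$-invariant, and is reversed by the change of sign. Two distinct roots are comparable if and only if $(\beta,\gamma)\ge1$, and two distinct walls intersect if and only if $|(\beta,\gamma)|<1$ (see~\cite{BH,C}). The size of a family of pairwise intersecting walls is bounded in terms of $(G,S)$~\cite{NR}. We will often use the following consequences of the definitions.
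\begin{itemize}
\item If $\beta\prec\gamma$ and $\beta>0$, then $\gamma>0$. For a given $\gamma$ there are finitely many such $\beta$.
\item If $\beta,\gamma>0$ and $(\beta,\gamma)\le-1$, then $-\beta\prec\gamma$. In particular, $(\beta,\gamma)>-1$ whenever $\beta,\gamma\in N(g)$.
\end{itemize}

A functional $f\in V^*$ is \emph{dominant} if $f(\alpha_s)\ge0$ for all $s$. The \emph{Tits cone} consists of the $G$-translates of dominant functionals. The roots annihilated by a non-zero element of the Tits cone form a set $g\Phi_L$ with $L\ne S$.

Suppose that $J$ is connected and $G_J$ is infinite. The Perron--Frobenius theorem gives a vector $\delta_J=\sum_{s\in J}x_s\alpha_s$ with all $x_s>0$, such that $(\delta_J,\alpha_s)\le0$ for all $s\in S$. This inequality is strict for neighbors of $J$. If $G_J$ is large, it is also strict for $s\in J$.

\subsection{Convex polytopes in $\Sigma$}

We regard a compact polytope $P$ in the sense of~\cite{FT} as a finite non-empty set of chambers which is an intersection of halfspaces. Equivalently, $P$ contains all minimal galleries joining its chambers. The facets of $P$ correspond to the \emph{facet roots} $w\alpha_s$, where $w\in P$ and $ws\notin P$. The polytope is the intersection of the halfspaces defined by its facet roots. If $1\in P$, all facet roots are positive.

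A reflection subgroup $H$ is a Coxeter group~\cite{D1}. If it has finite index, its fundamental chamber is a compact polytope $P$ with $\vol(P)=[G:H]$, and $|P|$ is the rank of $H$. This is also the minimal number of reflections generating $H$. Conversely, a polytope whose dihedral angles are submultiples of $\pi$ is a fundamental chamber of a reflection subgroup (see~\cite{FT}).

\subsection{Deformations}\label{deform}

Let $M\ge7$. An \emph{$M$-deformation} of $(G,S)$ is a Coxeter system $(G',S)$ obtained by replacing some (possibly none) of the infinite exponents $m_{st}$ by integers $\ge M$. The group $G'$ is a quotient of $G$. If $G_L$ is large, then so is $G'_L$.

An expression $u\alpha_s$, where $u$ is a word in $S$, defines a root of $G$ and a root of $G'$ in the same space $V$. As $M\to\infty$, the second root tends to the first one, and the form of $G'$ tends to the form of $G$. Consider statements of the following types: a root is positive; a word is reduced; some roots are linearly independent; the product of two roots lies in a given open interval; two expressions define the same root. \emph{Any finite list of such statements which are true in $G$ is true in all $M$-deformations, provided $M$ is large.} For the last type, note that the two reflections coincide in the quotient $G'$. So the roots agree up to sign, and the sign is correct by continuity.

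\section{Nested halfspaces and rays}\label{rays}

\subsection{Nested halfspaces}

The first lemma belongs to the theory of the imaginary cone developed by M.~Dyer~\cite{D2} and X.~Fu~\cite{Fu}. We include a proof.

\begin{lemma}\label{nested}
$(1)$ For every $f$ in the Tits cone there is $\eta>0$ such that for any roots $\beta\prec\gamma$ either $f(\beta)=f(\gamma)=0$, or $f(\gamma)-f(\beta)\ge\eta$.

$(2)$ If $\beta\prec\gamma$, then the functional $(\beta-\gamma,\,\cdot\,)$ belongs to the Tits cone. If $G$ is large, it is non-zero.
\end{lemma}

\begin{proof}
(1) We may assume that $f$ is dominant and non-zero. Let $\eta$ be the least positive value among the $f(\alpha_s)$. On a positive root, $f$ is either zero or at least $\eta$.

Put $b=(\beta,\gamma)\ge1$. Define roots $\theta_j$, $j\in\Z$, by $\theta_0=\beta$, $\theta_1=\gamma$ and
$$\theta_{j+1}=-r_{\theta_j}\theta_{j-1}=2b\,\theta_j-\theta_{j-1}.$$
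Then $\theta_j\prec\theta_{j+1}$ for all $j$. Any two chambers are separated by finitely many walls, so $\theta_i<0<\theta_{i+1}$ for some $i$. Since
$$(\theta_{j+1}-\theta_j)-(\theta_j-\theta_{j-1})=2(b-1)\theta_j,$$
the number $f(\theta_{j+1}-\theta_j)$ is smallest for $j=i$. Thus $f(\gamma-\beta)\ge f(\theta_{i+1})+f(-\theta_i)$. The right-hand side is at least $\eta$, unless $f$ vanishes on $\theta_i$ and $\theta_{i+1}$. In that case $f$ vanishes on all $\theta_j$.

(2) Among the chambers $g\in\beta^-\cap\gamma^+$, choose one minimizing the sum of the heights of the positive roots $g^{-1}\gamma$ and $-g^{-1}\beta$. We may assume that $g=1$. Suppose that $(\gamma-\beta,\alpha_s)>0$. As $(\gamma-\beta,\gamma)=(\gamma-\beta,-\beta)=1-b\le0$, the root $\alpha_s$ differs from $\gamma$ and $-\beta$. Hence $s\in\beta^-\cap\gamma^+$, and $s$ gives a smaller sum of heights, a contradiction. So $(\beta-\gamma,\,\cdot\,)$ is dominant. If $G$ is large, it is positive on $\delta_S$, since $\gamma$ and $-\beta$ are positive roots.
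\end{proof}

It is important for Theorem~\ref{uniform} that the next bound does not involve the exponents $m_{st}$.

\begin{lemma}\label{count}
Let $\gamma$ be a root and let $b>1$. There are at most $(16nb^2+1)^n$ positive roots $\beta\prec\gamma$ with $(\beta,\gamma)=b$.
\end{lemma}

\begin{proof}
Let $\beta\ne\beta'$ be two such roots, and put $a=(\beta,\beta')$. Both roots belong to $N(g)$ for $g\in\gamma^-$, so $a>-1$. Suppose that $a\ge1$, say $\beta\prec\beta'$. The functional $f=(\beta'-\gamma,\,\cdot\,)$ lies in the Tits cone, $f(\beta')=1-b\ne0$, and $f(\beta')-f(\beta)=1-a\le0$. This contradicts Lemma~\ref{nested}. Hence $|a|<1$.

We claim that
\begin{equation}\label{gap}
1-a\ge\frac1{8b^2}.
\end{equation}
We may assume that $a>0$. The Gram determinant of $\beta,\beta',\gamma$ is $(1-a)(1+a-2b^2)<0$, so these roots span a space of signature $(2,1)$. Identify it with the space of traceless real $2\times2$ matrices with the form $\frac12\tr XY$, and write $X_\alpha$ for the matrix of a root $\alpha$. The matrices $A=X_\beta X_{\beta'}$ and $B=X_\gamma X_\beta$ lie in $SL_2(\R)$, and act by conjugation as $r_\beta r_{\beta'}$ and $r_\gamma r_\beta$. They generate a discrete group, as they preserve a discrete spanning set of roots.

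We have $\tr A=2a$ and $\tr B=\tr BA=2b$. So $B$ is hyperbolic, and $A$ is a rotation through an angle different from $0$ and $\pi$. Hence the group is non-elementary, and J{\o}rgensen's inequality~\cite{J} gives
$$|\tr^2A-4|+|\tr[A,B]-2|\ge1.$$
By the Fricke identity,
$$\tr[A,B]-2=4a^2+8b^2-8ab^2-4=4(1-a)(2b^2-1-a).$$
So the left-hand side of the inequality equals $8b^2(1-a)$, which proves~\eqref{gap}.

The roots in question form a finite set. Choose from it a basis of its span with the largest possible volume. In this basis all coordinates of our roots lie in $[-1,1]$. If the coordinates of $\beta$ and $\beta'$ differ by less than $1/(8nb^2)$, then $1-a=(\beta-\beta',\beta)<1/(8b^2)$, contrary to~\eqref{gap}. The pigeonhole principle completes the proof.
\end{proof}

\subsection{Rays}

A \emph{ray} is an infinite reduced word $s_1s_2\dots$. Its \emph{roots} are $\beta_j=s_1\cdots s_{j-1}\alpha_{s_j}$. They are positive and distinct, and $(\beta_i,\beta_j)>-1$. If $i<j$, then either the walls of $\beta_i$ and $\beta_j$ intersect, or $\beta_i\prec\beta_j$. By Ramsey's theorem, any infinite set of roots of a ray contains an infinite increasing chain.

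The roots $\beta_j$ with $j>l$ span $s_1\cdots s_lV_J$, where $J=\{s_j\mid j>l\}$. A ray is \emph{$J$-full} if its letters belong to $J$ and each element of $J$ occurs infinitely often. In this case the roots $\beta_j$ with $j>l$ span $V_J$ for every $l$.

Rays can be translated. If $g\in G$, then $g\beta_j>0$ for all $j$ greater than some $l$. So a reduced word for $gs_1\cdots s_l$ followed by $s_{l+1}s_{l+2}\dots$ is a ray. Up to a finite set, its roots are the $g\beta_j$. A translate of an $S$-full ray is $S$-full.

We say that a positive root $\phi$ is \emph{remote} from a ray if $(\phi,\beta_j)\to-\infty$. The next two lemmas are close in spirit to the results of Caprace and Marquis~\cite[Section~2]{CM} on walls crossed by an axis, and to the Grid Lemma of Caprace and Przytycki proved there.

\begin{lemma}\label{full}
Let $J$ be connected, and let $\beta_j$ be the roots of a $J$-full ray.

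$(1)$ If $f\ne0$ lies in the Tits cone of $G_J$, then $f(\beta_j)\to+\infty$.

$(2)$ Every positive root $\phi\notin\Phi_J\cup\Phi_{J^\perp}$ is remote from the ray.
\end{lemma}

\begin{proof}
First we deduce (2) from (1). The orbit $G_J\phi$ consists of positive roots. An element of minimal height in this orbit has non-positive products with all $\alpha_s$, $s\in J$. So the restriction of $-(\phi,\,\cdot\,)$ to $V_J$ lies in the Tits cone of $G_J$. Since $\phi\notin\Phi_{J\cup J^\perp}$, some neighbor of $J$ occurs in $\phi$, and hence $(\phi,\delta_J)<0$. So the restriction is non-zero, and (1) applies.

We prove (1) by induction on $\#J$, and may assume that $J=S$.

\medskip\noindent
{\bf Claim:} {\it if $L\ne S$ and $g\in G$, then $g\Phi_L$ contains only finitely many $\beta_j$.}

Take a counterexample with $\#L$ minimal. Then $L$ is connected. Translating the ray, we may assume that $g=1$. Let $p_j\in G_L$ be the projection of the chamber $s_1\cdots s_j$ to $G_L$, so that $N(p_j)=N(s_1\cdots s_j)\cap\Phi_L$. Consecutive projections are equal or adjacent. Hence the $\beta_j$ lying in $\Phi_L$ are the roots of a ray in $G_L$. This ray is $L$-full by the minimality of $L$.

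By the induction assumption, (2) holds for this ray. Since $(\beta_i,\beta_j)>-1$, no $\beta_i$ is remote from it. So all $\beta_i$ lie in $\Phi_L\cup\Phi_{L^\perp}$. But they span $V$, while $L\cup L^\perp\ne S$. This proves the claim.

\medskip
By the claim, $f(\beta_j)\ne0$ for almost all $j$. If $f$ were bounded above on infinitely many $\beta_j$, it would be bounded above on an infinite increasing chain of them. This contradicts Lemma~\ref{nested}(1).
\end{proof}

\begin{lemma}\label{large}
Let $G$ be large, let $\beta_j$ be the roots of an $S$-full ray, and let $\Psi$ be the set of roots $\phi$ for which the sequence $(\phi,\beta_j)$ is bounded. Then $\Psi$ is finite. If $\phi\notin\Psi$ is positive, then either $\phi$ is remote from the ray, or $\phi$ is a root of the ray and $(\phi,\beta_j)\to+\infty$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{nested}(2) and~\ref{full}(1),
\begin{equation}\label{diverge}
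(\beta-\gamma,\beta_j)\to+\infty\qquad\text{whenever }\beta\prec\gamma.
\end{equation}
So no two elements of $\Psi=-\Psi$ are comparable. Their walls pairwise intersect, and $\Psi$ is finite.

Let $\phi\notin\Psi$ be positive. Only finitely many $\beta_i$ satisfy $\beta_i\prec\phi$, so we can find $i$ with $|(\phi,\beta_i)|>1$ and $\beta_i\not\prec\phi$. Then $\phi\prec\beta_i$ or $-\beta_i\prec\phi$. In the first case $\phi\in N(s_1\cdots s_i)$, and
$$(\phi,\beta_j)>(\phi-\beta_i,\beta_j)-1\to+\infty.$$
In the second case $-(\phi,\beta_j)>(-\beta_i-\phi,\beta_j)-1\to+\infty$.
\end{proof}

\subsection{The axis of a Coxeter element}\label{axis}

Let $L=\{t_1,\dots,t_q\}$ be connected, with $G_L$ infinite. Extend the sequence $t_j$ periodically to $j\in\Z$, and put
$$c_0=1,\qquad c_j=c_{j-1}t_j,\qquad \lambda_j=c_{j-1}\alpha_{t_j},\qquad c=c_q.$$
D.~Speyer~\cite{Sp} proved that all powers of the word $t_1\cdots t_q$ are reduced. So the gallery $(c_j)$, which we call the \emph{axis} of $L$, crosses no wall twice, and $c_i\in\lambda_j^+$ if and only if $i<j$. Its two halves are $L$-full rays, with roots $\lambda_j$ $(j\ge1)$ and $-\lambda_j$ $(j\le0)$. We have $\lambda_{j+q}=c\lambda_j$, and any $q$ consecutive roots $\lambda_j$ form a basis of $V_L$.

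\begin{lemma}\label{m}
If $G_L$ is large, there is $m\ge q$ such that $(\lambda_i,\lambda_j)>1$, and hence $\lambda_i\prec\lambda_j$, whenever $j-i\ge m$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{large} to the ray $t_1t_2\dots$ in $G_L$. The set $\Psi$ is finite and $c$-invariant, so it contains no $\lambda_i$. Thus $(\lambda_i,\lambda_j)\to+\infty$ for $i=1,\dots,q$. The rest follows by periodicity.
\end{proof}

We also need a form of a result of V.~Deodhar~\cite{De}.

\begin{lemma}\label{fix}
Let $J\subset S$. Suppose that for each neighbor $s$ of $J$, the component of $J\cup\{s\}$ containing $s$ generates an infinite group. If $g\in G$ fixes $V_J$ pointwise, then $g\in G_{J^\perp}$.
\end{lemma}

\begin{proof}
Let $g\ne1$, and choose $s$ with $g\alpha_s<0$. Then $s\notin J$ and $g\alpha_s\notin V_J$, so $g\alpha_s$ has a negative coordinate outside $J$. Therefore $g$ makes negative every positive root in $\Phi_{J\cup\{s\}}\setminus\Phi_J$, and there are only finitely many such roots. If $s$ were a neighbor of $J$, the axis of the component containing $s$ would provide infinitely many. So $s\in J^\perp$. Now $gs$ is shorter than $g$ and fixes $V_J$, and we conclude by induction.
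\end{proof}

\section{Proof of the upper bounds}\label{upper}

The next two lemmas have the following setting. The group $G$ is large, $J$ is an essential set with components $J_1,\dots,J_k$, and $\xi_i$ is a $J_i$-full ray for each $i$. We assume that
\begin{equation}\label{star}
\text{some $s\in S$ belongs to none of the sets $J_i^\perp$.}
\end{equation}
If $J\ne S$, we choose such $s$ outside $J$. This is possible: if $s\in J$, then $k=1$, and we replace $s$ by a neighbor of $J$. Put $L=J\cup\{s\}$. Then $G_L$ is large, and we use the notation of Section~\ref{axis} for the axis of $L$. We call a root \emph{remote} if it is remote from every $\xi_i$, and \emph{crossed} if it is a root of some $\xi_i$.

\begin{lemma}\label{escape}
There exists $g\in G_L$ such that

$(1)$ for almost all $j\in\Z$ one of the roots $\pm g\lambda_j$ is remote;

$(2)$ for every $j\ge0$, each root in $N(gc_j)$ is remote or crossed.
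\end{lemma}

\begin{proof}
Suppose first that $J\ne S$. By Lemma~\ref{full}(1), applied to the coordinate at $\alpha_s$ and to the two halves of the axis, almost all $\lambda_j$ lie outside $\Phi_J$. Choose a positive multiple $l$ of $q$ such that $\lambda_j\notin\Phi_J$ for $j>l$. Let $g=pc_l$, $p\in G_J$, be the shortest element of $G_Jc_l$. Then $N(g)\cap\Phi_J=\emptyset$, and $g\lambda_j=p\lambda_{j+l}$. So the gallery $g,gc_1,gc_2,\dots$ crosses no wall of $\Phi_J$, and $N(gc_j)\subset\Phi_L\setminus\Phi_J$ for $j\ge0$. A positive root in $\Phi_L\setminus\Phi_J$ involves $\alpha_s$, so it is remote by Lemma~\ref{full}(2). This gives both statements.

Now let $J=L=S$, so that there is a single ray $\xi_1$, with roots $\beta_j$. Let $\Psi$ be as in Lemma~\ref{large}. It is the intersection of $\Phi$ with a subspace, so it is invariant under the group $F$ generated by the reflections in its elements. Thus $F$ is a Coxeter group with finitely many reflections, and is finite.

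\medskip\noindent
{\bf Claim:} {\it for any finite collection of $S$-full rays there is a root which is remote from all of them.}

Otherwise, by Lemma~\ref{large}, almost all positive roots are roots of these rays. Incomparable roots of one ray have intersecting walls. So antichains of positive roots have bounded size, and by Dilworth's theorem~\cite{Di} the positive roots form a union of finitely many chains. A set $N(w)$ meets each chain in an initial segment. Hence $w$ is determined by a fixed number of non-negative integers with sum $\ell(w)$. Then $G$ has polynomial growth, which is false. This proves the claim.

\medskip
Let $\nu$ be remote from both halves of the axis and from the translates of $\xi_1$ by all elements of $F$. Put $X=\{\pm p\beta_j\mid p\in F,\ j\ge1\}$. Almost all positive roots in $X$ have negative product with $\nu$. On the other hand, for almost all $j$ the positive root $\chi=\pm\lambda_j$ satisfies $(\nu,\chi)<0$. Then $r_\nu\chi$ is positive and $(\nu,r_\nu\chi)>0$. Therefore $r_\nu\lambda_j\notin X\cup\Psi$ for almost all $j\in\Z$.

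Choose a positive multiple $l$ of $q$ such that $r_\nu\lambda_j\notin\Psi$ for $j>l$. Let $g=pr_\nu c_l$, $p\in F$, be a shortest element of $Fr_\nu c_l$. Then $N(g)\cap\Psi=\emptyset$, and $g\lambda_j=pr_\nu\lambda_{j+l}$. As before, $N(gc_j)\cap\Psi=\emptyset$ for $j\ge0$. Since $X\cup\Psi$ is $F$-invariant, almost all $g\lambda_j$ lie outside it. Both statements now follow from Lemma~\ref{large}.
\end{proof}

The following lemma is the main step. An element $w$ of $G$, or of a deformation of $G$, is called \emph{$R$-adapted} if it sends the first $R$ roots of each $\xi_i$ to negative roots.

\begin{lemma}\label{key}
There are $M$, $R$ and $C$ with the following property. Let $G'$ be an $M$-deformation of $G$, and let $P$ be a compact polytope in the Davis complex of $G'$ with $1\in P$. Then the $R$-adapted elements $w\in P$ have at most $C|P|$ distinct restrictions $w|_{V_J}$.
\end{lemma}

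\begin{proof}
Take $m$ from Lemma~\ref{m} and $g$ from Lemma~\ref{escape}, and put $\mu_j=g\lambda_j$. These roots are positive for $j\gg0$ and negative for $j\ll0$. So we can choose $l>0$ such that $\mu_l$ and $-\mu_{-l}$ are remote. Put $h=gc_{l+3m}$, and let $E$ be the finite set of remote roots in $N(h)\cup\{\mu_l,-\mu_{-l}\}$.

Every tail of $\xi_i$ spans $V_{J_i}$. Hence $V_J$ has a basis $B$ of crossed roots such that $(\phi,\beta)<-1$ for all $\phi\in E$, $\beta\in B$. For sufficiently large $R$ and $b_0$ we have:
\begin{itemize}
\item[(a)] $B$ is a basis of $V_J$, the roots in $E\cup B$ are positive, and $-b_0<(\phi,\beta)<-1$ for $\phi\in E$, $\beta\in B$;
\item[(b)] each root in $B\cup(N(h)\setminus E)$ is among the first $R$ roots of some $\xi_i$;
\item[(c)] $1<(\mu_i,\mu_j)<b_0$ whenever $m\le j-i<2m$.
\end{itemize}
By periodicity, this is a finite list of statements of the types considered in Section~\ref{deform}. Fix words in $L$ representing all elements and roots involved, and choose $M$ so that (a)--(c) hold in all $M$-deformations. From now on we work in $G'$. Since $G'_L$ is large, the general properties of the axis hold in $G'$. In particular, (c) and transitivity imply that $\mu_i\prec\mu_j$ whenever $j-i\ge m$. Put $K=(16nb_0^2+1)^n$.

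Let $w\in P$ be $R$-adapted. For $\phi\in E$ and $\beta\in B$ we have $-\beta\prec\phi$, and so
\begin{equation}\label{below}
0<-w\beta\quad\text{and}\quad -w\beta\prec w\phi .
\end{equation}
In particular, $w\mu_l>0$ and $w\mu_{-l}<0$. Hence
\begin{equation}\label{signs}
w\mu_j>0\ \text{ for } j\ge l+m,\qquad w\mu_j<0\ \text{ for } j\le -l-m.
\end{equation}
We count the restrictions separately in two cases.

\medskip\noindent
{\bf Case 1:} $wh\notin P$.

There is a facet root $\gamma$ with $wh\in\gamma^-$. Since $w\in\gamma^+$, the root $\phi=w^{-1}\gamma$ belongs to $N(h)$. As $w\phi=\gamma>0$, (b) shows that $\phi\in E$. Fix $\gamma$ and $\phi$. For each $\beta\in B$, the root $-w\beta$ is positive and precedes $\gamma$ by~\eqref{below}. Its product with $\gamma$ is the fixed number $-(\beta,\phi)\in(1,b_0)$. By Lemma~\ref{count}, there are at most $K$ possibilities for $w\beta$. So this case gives at most $\#E\cdot K^n|P|$ restrictions.

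\medskip\noindent
{\bf Case 2:} $wh\in P$.

Since $P$ is finite, there is a smallest $j>l+3m$ with $wgc_j\notin P$. Then $\gamma=w\mu_j$ is a facet root. Consider the $q$ roots
\begin{equation}\label{tuple}
w\mu_{j-m},\ w\mu_{j-m-1},\ \dots,\ w\mu_{j-m-q+1}.
\end{equation}
They are positive by~\eqref{signs}, and they precede $\gamma$. Their products with $\gamma$ lie in $(1,b_0)$ and depend only on $j\bmod q$. By Lemma~\ref{count}, there are at most $qK^q|P|$ possibilities for the tuple~\eqref{tuple} together with the residue $j\bmod q$.

Suppose that $w$ and $w'$ give the same tuple, with indices $j$ and $j'=j+eq$. Then $w$ and $w'gc^eg^{-1}$ agree on a basis of $V_L$. So they agree on $V_L$, and $w\mu_i=w'\mu_{i+eq}$ for all $i\in\Z$. Applying~\eqref{signs} to both $w$ and $w'$, we see that $|eq|<2(l+m)$. Thus each tuple and residue correspond to at most $4(l+m)$ restrictions to $V_L\supset V_J$. So this case gives at most $4(l+m)qK^q|P|$ restrictions.
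\end{proof}

\begin{lemma}\label{third}
If $G$ is large, then $1\le d(G)\le\lfloor n/3\rfloor$. Moreover, $d(G)=1$ if and only if every essential set satisfies~\eqref{star}.
\end{lemma}

\begin{proof}
Clearly $d(J)\ge1$. Weights of total sum $1$ are admissible in~\eqref{lp} if and only if their support avoids all the $J_i^\perp$. This proves the last statement, and shows that $d(J)=1$ for $k=1$.

Let $k\ge2$. Giving weight $1$ to one element of each $J_i$, we get $d(J)\le k$. Each $J_i$ has a neighbor, which lies outside $J$. Giving weight $1$ to all elements of $S\setminus J$, we get $d(J)\le n-2k$. Finally, $\min(k,n-2k)$ is an integer not exceeding $n/3$.
\end{proof}

We will use the following weighted form of Shearer's inequality~\cite{CGFS,Fi}. Let $Y$ be a finite subset of a product of $k$ sets. For $A\subset\{1,\dots,k\}$, denote by $Y_A$ its projection to the factors indexed by $A$. If subsets $A_s$ and numbers $y_s\ge0$ satisfy $\sum_{s:\,i\in A_s}y_s\ge1$ for each $i$, then
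\begin{equation}\label{shearer}
\#Y\le\prod_s(\#Y_{A_s})^{y_s}.
\end{equation}
Fractional covers arise from~\eqref{shearer} in the same way in~\cite{AGM}.

\begin{proof}[Proof of Theorem~\ref{facets}(1) and Theorem~\ref{uniform}]
Fix a set $S$ with $n$ elements. Let the exponents $m_{st}$ range over the one-point compactification $\{2,3,\dots,\infty\}$. The Coxeter systems on $S$ then form a compact space, in which the sets of $M$-deformations form a base of neighborhoods of a given system. The large systems form a closed subset. Indeed, a limit of large systems is indecomposable, and either it is one of them or it has an infinite exponent.

For $w\in G$, let $D(w)$ be the set of words $u=s_1\cdots s_j$ with $\ell(wu)=\ell(w)-j$. Give the set of all sets of words the product topology. Let $\mathcal X$ be the closure of the set of pairs $(G,D(w))$, where $G$ is large and $w\in G$. The space $\mathcal X$ is compact. (For a fixed $G$, this is a variant of the combinatorial compactification of Caprace and L\'ecureux~\cite{CL}.)

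Let $(G,D)\in\mathcal X$. Then $D$ contains the empty word. It is closed under taking prefixes, and under interchanging adjacent letters $s,t$ with $m_{st}=2$. Its words are reduced in some quotients of $G$, and hence in $G$.

\medskip\noindent
{\bf Claim 1:} {\it there are $u\in D$, a set $J$ which is empty or essential, and $J_i$-full rays $\xi_i$ for the components of $J$, such that $us\notin D$ for all $s\notin J$, and $uv\in D$ for all prefixes $v$ of the $\xi_i$.}

For $u\in D$, let $J(u)$ be the set of letters occurring in the words $v$ with $uv\in D$. Choose $u$ for which $J=J(u)$ is minimal. Then $J(uv)=J$ whenever $uv\in D$. So if $J\ne\emptyset$, we can build step by step a $J$-full ray $\xi$ such that all prefixes of $u\xi$ are in $D$. Let $\xi_i$ consist of those letters of $\xi$ which belong to $J_i$. In any prefix of $\xi$ these letters can be moved to the front by commutations. So all prefixes of $u\xi_i$ are in $D$. In particular, $\xi_i$ is reduced and $G_{J_i}$ is infinite.

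\medskip\noindent
{\bf Claim 2:} {\it there are a neighborhood $O$ of $(G,D)$ and a constant $C$ such that the following holds. For every large system $(G',S)$ and every compact polytope $P\ni1$ in its Davis complex, at most $C|P|^{d(G)}$ chambers $w\in P$ satisfy $(G',D(w))\in O$.}

Take $u$, $J$ and $\xi_i$ from Claim~1. If $J=\emptyset$, let $O$ consist of the pairs $(G',D')$ with $u\in D'$ and $us\notin D'$ for all $s$. Then $(G',D(w))\in O$ implies $wu=1$, and we are done.

Let $J\ne\emptyset$, and put $A_s=\{i\mid s\notin J_i^\perp\}$. If $A_s\ne\emptyset$, the essential set $\bigcup_{i\in A_s}J_i$ satisfies~\eqref{star}. Choose $M$, $R\ge1$ and $C_0\ge1$ so that Lemma~\ref{key} holds for all these sets, with constant $C_0$. Let $O$ consist of the pairs $(G',D')$ such that $G'$ is an $M$-deformation of $G$, and $D'$ agrees with $D$ on words of length at most $\ell(u)+R$. Put
$$Y=\{wu\mid w\in P,\ (G',D(w))\in O\}.$$
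The chamber $wu$ lies on a minimal gallery from $w$ to $1$, so $Y\subset P$. By Claim~1, each $z\in Y$ is $R$-adapted, and $\ell(zs)>\ell(z)$ for all $s\notin J$. In particular, $z$ is the unique shortest element of $zG'_{J^\perp}$.

If $s$ is a neighbor of $J_i$, then $G_{J_i\cup\{s\}}$ is large, and so is $G'_{J_i\cup\{s\}}$. Hence Lemma~\ref{fix} applies to $J$ in $G'$. It shows that $z|_{V_J}$ determines the coset $zG'_{J^\perp}$, and therefore $z$. So the map
$$z\mapsto\bigl(z|_{V_{J_1}},\dots,z|_{V_{J_k}}\bigr)$$
embeds $Y$ into a product of $k$ sets. By Lemma~\ref{key}, $\#Y_{A_s}\le C_0|P|$ for every $s$. Using~\eqref{shearer} with the optimal weights from~\eqref{lp}, we obtain
$$\#Y\le(C_0|P|)^{d(J)}\le(C_0|P|)^{d(G)}.$$
This proves Claim~2.

\medskip
Every polytope can be translated so as to contain $1$. For a fixed large $G$, the points of $\mathcal X$ with first coordinate $G$ form a compact set. Cover it by finitely many neighborhoods from Claim~2 and add up the estimates. This gives Theorem~\ref{facets}(1). Covering the whole of $\mathcal X$ in the same way and using Lemma~\ref{third}, we obtain Theorem~\ref{uniform}.
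\end{proof}

\section{Optimality of the exponents}\label{sharp}

\begin{lemma}\label{sizes}
Let $L$ be connected, with $G_L$ infinite. There is $\varepsilon>0$ such that for every real $t\ge1$ the Davis complex of $G_L$ contains a compact polytope $Q$ with $\varepsilon t\le\vol(Q)\le t$.
\end{lemma}

\begin{proof}
If $G_L$ is affine, dilate an alcove from a special vertex by a factor $l=1,2,\dots$. This gives polytopes of volume $l^{\#L-1}$, which suffices.

If $G_L$ is large, consider
$$Q_l=\bigl\{g\in G_L\ \big|\ N(g)\subset\{\lambda_1,\dots,\lambda_l\}\bigr\},\qquad l\ge0.$$
This set is an intersection of halfspaces, and it contains $c_0,\dots,c_l$. If $j$ is the largest index with $\lambda_j\in N(g)$, then $N(g)$ contains all $\lambda_i$ with $1\le i\le j-m$, by Lemma~\ref{m}. Thus $l+1\le\vol(Q_l)\le2^m(l+1)$. Since $\vol(Q_0)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{facets}(2)]
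Choose an essential set $J$ with $d(J)=d(G)$, and put $A_s=\{i\mid s\notin J_i^\perp\}$. By linear programming duality, there are $x_1,\dots,x_k\ge0$ such that
$$\sum_i x_i=d(G),\qquad \sum_{i\in A_s}x_i\le1\ \text{ for all } s\in S.$$
By Lemma~\ref{sizes}, there are polytopes $P_i\subset G_{J_i}$ with $\varepsilon_i(r/n)^{x_i}\le\vol(P_i)\le(r/n)^{x_i}$, where the $\varepsilon_i>0$ do not depend on $r$.

The product $P=P_1\cdots P_k$ is convex in $G_J$, and hence in $G$. Its volume is at least $\varepsilon_1\cdots\varepsilon_k(r/n)^{d(G)}$. A facet root of $P$ has the form $w_1\cdots w_k\alpha_s$ with $w_i\in P_i$. The factors commute, and $w_i$ fixes $\alpha_s$ for $i\notin A_s$. Therefore
$$|P|\le\sum_{s\in S}\ \prod_{i\in A_s}\vol(P_i)\le n\cdot\frac rn=r.\qedhere$$
\end{proof}

In the two examples below all edges of the Coxeter diagram are labeled by $\infty$, so the groups are right-angled.

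\begin{example}\label{comb}
Let $n\ge3$ and $k=\lfloor n/3\rfloor$. Take a path with vertices $e_1,\dots,e_{n-2k}$. For each $i\le k$ add vertices $a_i,b_i$ and edges $e_ia_i$, $a_ib_i$. The resulting group is large of rank $n$. For $J_i=\{a_i,b_i\}$, the sets $S\setminus J_i^\perp=\{e_i,a_i,b_i\}$ are disjoint. So $d(J_1\cup\dots\cup J_k)=k$, and $d(G)=\lfloor n/3\rfloor$ by Lemma~\ref{third}.
\end{example}

\begin{example}
Let $1\le p\le k$. Take $k$ disjoint edges $J_1,\dots,J_k$. For each $p$-element set $A\subset\{1,\dots,k\}$ add a vertex $e_A$. Join it to the vertices of $J_i$ for $i\in A$, and to all other vertices $e_{A'}$.

A connected set generating an infinite group either is one of the $J_i$ or contains some $e_A$. So the weights $y_{e_A}=1/\binom{k-1}{p-1}$ are admissible in~\eqref{lp} for every essential set, and $d(G)\le k/p$. For $J=J_1\cup\dots\cup J_k$, the dual solution $x_i=1/p$ gives the opposite inequality. Thus every rational number $\ge1$ occurs as $d(G)$.
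\end{example}

\begin{proof}[Proof of Theorem~\ref{gen}]
The inequalities are Theorems~\ref{facets}(1) and~\ref{uniform} applied to a fundamental chamber of $H$.

If $G$ is right-angled, any two intersecting walls are orthogonal. So every compact polytope is a fundamental chamber of a finite index reflection subgroup. By Theorem~\ref{facets}(2), for every $r\ge n$ there is such a subgroup of rank at most $r$ and index at least $\varepsilon r^{d(G)}$. Hence the first exponent is optimal. By Example~\ref{comb}, so is the second.
\end{proof}

\begin{corollary}\label{cor}
Let $G$ be large, and let $H$ be a finite index reflection subgroup of rank $r$.

$(1)$ The index $[G:H]$ is bounded by a function of $r$ which does not depend on $G$. In particular, $G$ has finitely many such subgroups of each rank.

$(2)$ Suppose that every essential set satisfies~\eqref{star}. Then
$$C^{-1}[G:H]\le r\le n\,[G:H].$$
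This is the case if $n\le5$, if $G$ is word hyperbolic, or if $S$ is the set of reflections in the facets of a Coxeter polytope in $\H^N$.
\end{corollary}

\begin{proof}
(1) By~\cite{FT} we have $n\le r$. So the index does not exceed $\max_{3\le n\le r}C_nr^{\lfloor n/3\rfloor}$. A finitely generated group has finitely many subgroups of bounded index.

(2) The first inequality follows from Lemma~\ref{third} and Theorem~\ref{gen}. The second holds because a chamber has $n$ facets. The case $n\le5$ is covered by Lemma~\ref{third}. A word hyperbolic group contains no product of two infinite standard subgroups, so its essential sets are connected and satisfy~\eqref{star}.

In the last case, let $e_s\in\R^{N,1}$ be the outer unit normals of the facets, and let $J$ be essential with $k\ge2$ components. By the Perron--Frobenius theorem, for each $i$ there is a combination $v_i$ of the $e_s$, $s\in J_i$, with positive coefficients and $(v_i,v_i)\le0$. It is non-zero, as the polytope has interior points. The vectors $v_i$ are pairwise orthogonal, so they are proportional. If $s$ is a neighbor of $J_1$, then $(e_s,v_1)<0$. Hence $(e_s,v_i)\ne0$, and so $s\notin J_i^\perp$, for all $i$.
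\end{proof}

\begin{remark}
Decomposable groups reduce to the indecomposable ones. A polytope for a product of groups is a product of polytopes, so the volumes multiply and the numbers of facets add. If there is an affine component, the index is not bounded in terms of the rank. Otherwise, for infinite $G$, the estimates of Theorem~\ref{facets} hold with the exponent equal to the sum of the numbers $d(G_i)$ over the infinite components $G_i$.
\end{remark}

\begin{remark}\label{limits}
Theorem~\ref{facets} is sharp for every large group, but its extremal polytopes need not be Coxeter polytopes. An analogue of Theorem~\ref{facets}(2) for subgroups cannot hold for all $G$: Felikson, Fintzen and Tumarkin~\cite{FFT} found large groups with no proper finite index reflection subgroups at all. We do not determine the best exponent for subgroups of a group which is not right-angled and has $d(G)>1$.
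\end{remark}

\end{document}
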